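\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\E}{E}

\title{Non-Adaptive Evaluation of Symmetric Functions:\\ A Unit-Cost PTAS from One Shortest Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of fixing an order in which to test $n$ independent random bits, so that the value of a given symmetric Boolean function becomes known at minimum expected cost. Nielsen, Rohwedder, and Schewior proved that the unit-cost problem has a PTAS, and that, with arbitrary costs, the adaptivity gap of $k$-of-$n$ functions equals $2$.

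We give a much simpler PTAS. It groups the variables into $O(1/\eps^3)$ classes of similar probability, sorts each class by distance from $1/2$, and finds the best interleaving of the classes as a shortest path. The analysis consists of one coupling and one application of Markov's inequality. The running time drops from $n^{2^{O(1/\eps)}}$ to $n^{O(1/\eps^3)}$, and a standard rounding step makes the exponent of $n$ independent of $\eps$. We also give a short analysis of the known instances with adaptivity gap approaching $2$.
\end{abstract}

\section{Introduction}

In Stochastic Boolean Function Evaluation (SBFE), we want to learn the value of a known function $f:\{0,1\}^n\to\{0,1\}$ on a random input $x$. The bits of $x$ are independent, bit $x_i$ equals $1$ with probability $p_i\in(0,1)$, and testing it costs $c_i\ge 0$. A policy tests bits until their values determine $f(x)$, and it is judged by its expected cost. Ünlüyurt~\cite{Unl04,Unl25} surveys the area.

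An \emph{adaptive} policy may choose each test in view of the earlier outcomes, whereas a \emph{non-adaptive} policy commits to an order in advance. The \emph{adaptivity gap} of a class of functions is the supremum, over its instances, of the non-adaptive optimum divided by the adaptive optimum.

We are concerned with \emph{symmetric} functions, those for which $f(x)$ is a function of $x_1+\dots+x_n$. The basic example is the $k$-of-$n$ function, which indicates whether this sum reaches $k$. For $k$-of-$n$ functions, an optimal adaptive policy has been known since the 1980s~\cite{BD81,SB84}. Non-adaptive policies can come within a factor $2$ of it in general~\cite{GGHK18}, and within a factor $3/2$ under unit costs~\cite{GHKL22}. The latter factor is tight~\cite{PS24}.

Nielsen, Rohwedder, and Schewior~\cite{NRS25} showed that the factor $2$ is tight as well. Their main algorithmic result is a polynomial-time approximation scheme (PTAS) for the best non-adaptive policy, for all symmetric functions with unit costs. To our knowledge, theirs is the only proof so far, and it has several layers. A random shift cuts the time axis into ranges of bounded ratio. In each range, the optimal order is split into buckets, and a few ``milestone'' tests of every bucket are guessed. A two-pass greedy procedure turns the milestones into sets that dominate the optimal prefixes from both sides. Finally, the partial policies of the ranges are concatenated. In this paper, we show that none of these steps is needed.

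\subsection{Our Contribution}

We reprove both theorems of~\cite{NRS25}. The first concerns arbitrary costs.

\begin{restatable}{theorem}{gapthm}\label{thm:gap}
For $k$-of-$n$ functions, SBFE has adaptivity gap $2$.
\end{restatable}

Here our contribution is only a shorter calculation. The lower-bound instances are those of~\cite{NRS25}, and, like that paper, we take the upper bound from~\cite{GGHK18}. Our main contribution is a new proof of the second theorem, with a better running time.

\begin{restatable}{theorem}{ptasthm}\label{thm:ptas}
Given a symmetric Boolean function with unit costs and $\eps\in(0,1/2]$, one can compute a non-adaptive policy whose expected cost is at most $1+\eps$ times the non-adaptive optimum, using $n^{O(1/\eps^3)}$ arithmetic operations.
\end{restatable}

The scheme of~\cite{NRS25} takes time $n^{2^{O(1/\eps)}}$. Ours groups variables whose probabilities agree up to a small additive constant $\delta$, and fixes an order within each group. Only a constant number of lists then remain to be interleaved, which dynamic programming does optimally.

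At first sight, additive grouping is too crude. If $f$ is the OR function and all probabilities are below $\delta$, there is a single group, and yet the order matters a great deal. The way out is that the two outcomes of a test are not equally hard to replace. A lost occurrence of the \emph{less} likely outcome may take very long to make up for. A lost occurrence of the \emph{more} likely outcome is made up for by at most two similar tests in expectation. We therefore order each group so that probabilities closer to $1/2$ come first, and we imitate the optimal policy group by group. The imitation never loses a less likely outcome, and it loses a more likely one with probability at most $\delta$ per test. Adding a $2\eps$-fraction of extra tests covers these losses, except with a probability that decays exponentially over time. Summed over all times, this probability is $O(\eps)$.

The dynamic program is simple enough that rounding its states gives an efficient PTAS, which we have not seen stated before.

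\begin{restatable}{theorem}{eptasthm}\label{thm:eptas}
The guarantee of Theorem~\ref{thm:ptas} can be achieved in time $2^{O(\eps^{-3}\log(1/\eps))}$ times a fixed polynomial in the input length.
\end{restatable}

\subsection{Further Related Work}

We owe one idea to~\cite{NRS25}: a prefix of the optimal order is compared with a slightly larger set of tests, by matching variables and coupling them monotonically. There, the larger set must dominate the prefix exactly, and it is built from guessed information about the optimum. We allow a small probability of failure, and this lets us fix the classes without any guessing.

The expected cost of a given order is computed as in~\cite{GHKL22,NRS25}. Viewing an order as a chain of sets is common for min-sum ordering problems~\cite{HHL20}. Dynamic programming over the counts of constantly many item types and geometric rounding are classical tools for approximation schemes, see, e.g.,~\cite{HS87}.

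For one particular symmetric function, the unanimous vote, the unit-cost problem can be solved exactly~\cite{DHMMY25}. More recent work gives a PTAS for a version of the unanimous vote with many-sided dice~\cite{BDHL26}, and approximation algorithms for $k$-of-$n$ functions with uncertain probabilities~\cite{TN26}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify variables with their indices. For $S\subseteq[n]$, let $x_S$ be the restriction of $x$ to $S$. We say that $x_S$ \emph{determines} $f$ if $f$ is constant on the inputs that agree with $x$ on $S$. Let
\[
q(S)=\Pr[x_S\text{ does not determine }f].
\]

A symmetric function is given by its values $f_0,\dots,f_n$ on inputs with $0,\dots,n$ ones. If $x_S$ contains $a$ ones and $b$ zeros, then it determines $f$ if and only if $f_a=f_{a+1}=\dots=f_{n-b}$. This has two consequences. The first is monotonicity:
\begin{itemize}
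\item[(M)] If $x_S$ determines $f$, and $y_B$ contains at least as many ones and at least as many zeros as $x_S$, then $y_B$ determines $f$.
\end{itemize}
The second is that $q(S)$ can be computed with $O(n^2)$ arithmetic operations, since the probability that $x_S$ contains $a$ ones is the coefficient of $z^a$ in $\prod_{i\in S}(1-p_i+p_iz)$. The product of the denominators of the $p_i$ is a common denominator of all these probabilities, so their bit length is polynomial.

Given a chain $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_n=[n]$, let $R$ be the first index for which $x_{B_R}$ determines $f$. Then
\begin{equation}\label{eq:chain}
\E[R]=\sum_{t=0}^{n-1}\Pr[R>t]=\sum_{t=0}^{n-1}q(B_t).
\end{equation}
A non-adaptive policy is a permutation $\pi$ of $[n]$, and its \emph{prefixes} are the sets $\{\pi(1),\dots,\pi(t)\}$. Under unit costs, \eqref{eq:chain} applied to the prefixes gives $\E[\cost(\pi)]$.

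\section{The Adaptivity Gap}

We begin with the result on arbitrary costs. The later sections do not depend on it.

\gapthm*

For every $k$-of-$n$ instance, some non-adaptive policy has at most twice the expected cost of the optimal adaptive policy~\cite{GGHK18}. It remains to prove the lower bound. There are finitely many policies on $n$ variables, and the expected cost of each is a polynomial in $p$ and $c$. Both optima are therefore continuous in $(p,c)$, and we may use probabilities $0$ and $1$. Variables with such probabilities still have to be tested before they help to determine $f$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Following~\cite{NRS25}, let $m\ge t\ge1$, $n=2m+2t$, and $k=m+t$. There are $2m$ \emph{free} variables with cost $0$ and probability $1/2$. There are $2t$ \emph{paid} variables with cost $1$, half with probability $1$ and half with probability $0$. Let $X$ count the ones among the free variables. Each value of $X$ in $W=\{m-t,\dots,m+t-1\}$ has probability between $\alpha=\Pr[X=m-t]$ and $\beta=\Pr[X=m]$.

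An adaptive policy can test the free variables first, and it is then finished unless $X\in W$. If $X=m+t-j$ with $j\in[t]$, it finishes by testing $j$ paid ones. If $X=m-t-1+j$ with $j\in[t]$, it finishes by testing $j$ paid zeros. Its expected cost is at most $2\beta\sum_{j=1}^t j=\beta\,t(t+1)$.

Now fix a non-adaptive policy and $0\le s<2t$, and suppose that its first $s$ paid variables contain $a$ ones. The next paid variable is tested whenever these $s$ variables and all free variables together fail to determine $f$, that is, whenever
\[
m-t+(s-a)\le X\le m+t-1-a.
\]
These are $2t-s$ values, all in $W$. The expected cost is thus at least $\alpha\sum_{s=0}^{2t-1}(2t-s)=\alpha\,t(2t+1)$.

For fixed $t$, we have $\alpha/\beta=\prod_{i=1}^t\frac{m-t+i}{m+i}\to1$ as $m\to\infty$. Hence the gap is at least $(2t+1)/(t+1)$ for every $t$.
\end{proof}

\section{A PTAS for Symmetric Functions with Unit Costs}

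We now turn to the main result.

\ptasthm*

In Section~\ref{sec:alg}, we give the algorithm and reduce its analysis to a lemma that compares two sets of tests. We prove the lemma in Section~\ref{sec:coupling} and speed up the algorithm in Section~\ref{sec:eptas}.

Let $\pi^\star$ be an optimal non-adaptive policy and $\OPT$ its expected cost. We may assume that $f$ is not constant, so that $\OPT\ge1$. We may also assume that $1/\eps\ge2$ is an integer, and it suffices to achieve the ratio $1+O(\eps)$.

\subsection{Reduction to Comparing Two Sets}\label{sec:alg}

Split the variables into two \emph{sides}, $L=\{i: p_i\le1/2\}$ and $H=\{i: p_i>1/2\}$. On $L$, call the value $1$ \emph{rare} and the value $0$ \emph{common}; on $H$, do the opposite. Variable $i$ is then rare with probability $r_i=\min\{p_i,1-p_i\}\le1/2$.

Let $\delta=\eps^3/6$. Split each side into \emph{classes}, according to which of the intervals $(0,\delta]$, $(\delta,2\delta]$, \dots, $(1/2-\delta,1/2]$ contains $r_i$. This gives $K=6/\eps^3$ classes, some possibly empty. Order each class by non-increasing $r_i$, breaking ties once and for all. A set is \emph{regular} if it meets every class in an initial segment, and a policy is \emph{regular} if all its prefixes are.

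\paragraph{The algorithm.} Form a directed graph on the regular sets, with an arc of length $q(B)$ from $B$ to every regular set obtained by adding one variable to $B$. Compute a shortest path from $\emptyset$ to $[n]$, and output the variables in the order in which the path adds them.

\medskip
The paths from $\emptyset$ to $[n]$ correspond to the regular policies, and by~\eqref{eq:chain} the length of a path is the expected cost of its policy. So the algorithm finds the best regular policy. The graph is acyclic and has at most $(n+1)^K$ vertices, which gives the claimed running time. To show that some regular policy is nearly optimal, we use the following lemma.

\begin{lemma}\label{lem:compare}
Let $S\subseteq[n]$ and $d=\lfloor\eps|S|\rfloor$. Let $B$ be a regular set such that
\begin{itemize}
\item[(i)] $|B\cap C|\ge|S\cap C|$ for every class $C$, and
\item[(ii)] $U\subseteq B$ or $|B\cap U|\ge|S\cap U|+d$, for each side $U$.
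\end{itemize}
Then $q(B)\le q(S)+3\eps^2(3/4)^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ptas} assuming Lemma~\ref{lem:compare}]
We build a regular policy $\pi$ by a sequence of requests. A \emph{request} for a class $C$ appends to $\pi$ the first unused variable of $C$. If $C$ is used up, it appends the first unused variable of another class on the same side instead. If the whole side is used up, it does nothing. In round $t=1,\dots,n$, we request the class of $\pi^\star(t)$. If $t$ is a multiple of $1/\eps$, we also request an arbitrary class of $L$ and an arbitrary class of $H$.

Let $S_t$ be the prefix of $\pi^\star$ of size $t$, and let $B_t$ be the regular set of variables appended in the first $t$ rounds. In these rounds, a class $C$ receives at least $|S_t\cap C|$ requests, and each of them adds a variable of $C$ unless $C$ is used up. A side $U$ receives $|S_t\cap U|+\lfloor\eps t\rfloor$ requests, and each of them adds a variable of $U$ unless $U$ is used up. Hence $S_t$ and $B_t$ satisfy (i) and (ii). In particular, $B_n=[n]$. Counting all requests also shows that $|B_t|\le(1+2\eps)t$.

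Let $R$ be the first index for which $x_{B_R}$ determines $f$. By~\eqref{eq:chain} and Lemma~\ref{lem:compare},
\begin{equation}\label{eq:rounds}
\E[R]=\sum_{t=0}^{n-1}q(B_t)\le\sum_{t=0}^{n-1}q(S_t)+3\eps^2\sum_{t=0}^{\infty}\Big(\frac34\Big)^{\lfloor\eps t\rfloor}=\OPT+12\eps,
\end{equation}
where we use that $\lfloor\eps t\rfloor$ takes each value $1/\eps$ times. Since $\cost(\pi)\le|B_R|\le(1+2\eps)R$ and $\OPT\ge1$, we conclude that
\[
\E[\cost(\pi)]\le(1+2\eps)(1+12\eps)\OPT\le(1+26\eps)\OPT.\qedhere
\]
\end{proof}

\subsection{The Coupling}\label{sec:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We construct random vectors $x$ and $y$, each distributed like the input, using independent randomness for the two sides. Call a side $U$ \emph{good} if $y_{B\cap U}$ contains at least as many ones and at least as many zeros as $x_{S\cap U}$. If both sides are good and $x_S$ determines $f$, then so does $y_B$, by~(M). It therefore suffices to make each side good except with probability $\frac32\eps^2(3/4)^d$.

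Fix a side $U$. If $U\subseteq B$, take $y_U=x_U$, and $U$ is always good. Otherwise, for every class $C$ of $U$, match the $j$-th variable of $S\cap C$ to the $j$-th variable of $C$, both counted in the order of $C$. By~(i) and regularity, this defines an injection $\varphi:S\cap U\to B\cap U$. Since $\varphi(i)$ lies in the class of $i$ and comes no later than $i$,
\[
r_i\le r_{\varphi(i)}\le r_i+\delta.
\]
For each $i\in S\cap U$, draw an independent uniform $u_i\in[0,1]$. Make $x_i$ rare if and only if $u_i\le r_i$, and make $y_{\varphi(i)}$ rare if and only if $u_i\le r_{\varphi(i)}$. Draw all other coordinates of $x_U$ and $y_U$ independently, with their given probabilities.

If $x_i$ is rare, then so is $y_{\varphi(i)}$, so no rare value is lost. Let $D$ be the number of lost common values, that is, of $i\in S\cap U$ with $x_i$ common and $y_{\varphi(i)}$ rare. By~(ii), we can fix $d$ variables of $B\cap U$ outside the image of $\varphi$. Let $Z$ be the number of them that are common in $y$. Then $U$ is good whenever $D\le Z$.

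The variables $D$ and $Z$ are independent. Moreover, $D$ is a sum of at most $|S|$ independent indicators of mean at most $\delta$, and $Z$ is a sum of $d$ independent indicators of mean at least $1/2$. For $\lambda=\eps^{-2}\ge4$, we get
\[
\E[\lambda^{D}]\le(1+\delta\lambda)^{|S|}\le e^{\eps|S|/6}\le\Big(\frac65\Big)^{d+1}
\qquad\text{and}\qquad
\E[\lambda^{-Z}]\le\Big(\frac12+\frac1{2\lambda}\Big)^d\le\Big(\frac58\Big)^d.
\]
Markov's inequality now gives
\[
\Pr[D>Z]=\Pr[\lambda^{D-Z}\ge\lambda]\le\frac{\E[\lambda^{D}]\,\E[\lambda^{-Z}]}{\lambda}\le\frac65\,\eps^2\Big(\frac34\Big)^d.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:ptas}.

\subsection{Improving the Running Time}\label{sec:eptas}

The graph can be made much smaller by rounding the number of variables taken from each class.

\eptasthm*

\begin{proof}
Let $G=\{0\}\cup\{\lfloor(1+\eps)^j\rfloor: j=0,1,\dots\}$. Call a regular set $A$ \emph{coarse} if $|A\cap C|\in G\cup\{|C|\}$ for every class $C$. Rounding up in every class gives each regular set $B$ a smallest coarse superset $\widehat B$. The map $B\mapsto\widehat B$ preserves inclusion. It also satisfies $|\widehat B|\le(1+\eps)|B|$, because $G$ meets $[s,(1+\eps)s]$ for every integer $s\ge0$.

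Form a graph on the coarse sets, with an arc of length $|A'\setminus A|\cdot q(A)$ from $A$ to $A'$ whenever $A\subsetneq A'$. Compute a shortest path from $\emptyset$ to $[n]$, and output any order that has the sets on the path among its prefixes. The length of a path is the expected size of its first set $A$ for which $x_A$ determines $f$. The expected cost of the output is therefore at most the length of the shortest path.

Take $B_t$ and $R$ from the proof of Theorem~\ref{thm:ptas}. After removing repetitions, $\widehat B_0,\dots,\widehat B_n$ is a path from $\emptyset$ to $[n]$. The values on $\widehat B_R\supseteq B_R$ determine $f$, so by~\eqref{eq:rounds} this path has length at most
\[
\E\big[|\widehat B_R|\big]\le(1+\eps)(1+2\eps)\E[R]\le(1+O(\eps))\OPT.
\]
Finally, since $\ln(1+\eps)\ge\eps/2$ and $\ln(n+1)\le K(n+1)^{1/K}$, the number of vertices is at most
\[
\big(3+\log_{1+\eps}(n+1)\big)^K\le(3K/\eps)^K(n+1).
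\]
With $K=6/\eps^3$, the running time follows.
\end{proof}

\section{Conclusion}

Under unit costs, a nearly optimal order can be found by interleaving constantly many lists, and these lists do not even depend on the function $f$. Our argument needs the extra tests to be as cheap as the tests whose losses they cover. It thus leaves open the question from~\cite{NRS25} of whether arbitrary costs admit a PTAS.

For unit costs, Theorem~\ref{thm:eptas} leaves the dependence on $\eps$ to be settled. We do not know whether it can be made polynomial, or whether an optimal order can even be found in polynomial time.

\end{document}
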